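\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Kac-Rice formula for the Euler characteristic in every dimension, at the critical Sobolev regularity}
\author{Claude}
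\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract}

Let $d\ge2$, and let $f:\R^d\to\R$ have integrable derivatives up to order $d$. For every bounded measurable $h$ vanishing on $(-\infty,0]$ we prove that
\[
\int_\R h(u)\chi(\{f\ge u\})\,du=\frac1{\omega_d}\int_{\{\nabla f\ne0\}}h(f)\,\frac{\langle\adj(-D^2f)\nabla f,\nabla f\rangle}{|\nabla f|^d}\,dx,
\]
where $\chi$ is the Euler characteristic and $\omega_d$ is the area of the unit sphere. Nothing is assumed about the critical points of $f$. The main step is an endpoint inequality: the singular integrand on the right has $L^1$ norm at most $C_d\|h\|_\infty\|D^df\|_{L^1}$. It also bounds the integral of the Betti numbers of the excursion sets. The order $d$ cannot be lowered. In the plane we deduce the formula of Lachi\`eze-Rey for $W^{2,1}$ functions, which covers the $\C^{1,1}$ case that he conjectured. We also treat the intrinsic volumes, and prove a law of large numbers for shot noise processes under a first moment condition.\\

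{\bf Keywords:} Euler characteristic, Kac-Rice formula, total absolute curvature, Betti numbers, Sobolev spaces, shot noise processes

\section{Introduction}

The Euler characteristic of the excursion set $\{f\ge u\}$ is a standard summary of the geometry of a function or a random field. It is usually computed by counting critical points with signs, see \cite{AT}. This requires $f$ to be Morse, and taking expectations requires bounds on the densities of its derivatives. Both conditions are hard to check for non-Gaussian fields. Lachi\`eze-Rey \cite{LR} removed the second one by integrating over the level, that is, by studying the \emph{Euler primitive}
\begin{equation}\label{eq:primitive}
\chi_f(h)=\int_\R h(u)\chi(\{f\ge u\})\,du .
\end{equation}
His main theorem concerns a $\C^2$ Morse function of two variables with compact excursions, and a compactly supported $\C^1$ function $h$. It reads
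\begin{equation}\label{eq:LR}
\chi_f(h)=-\sum_{i=1}^2\int\one_{\{\nabla f\in Q_i\}}\big[h'(f)(\partial_if)^2+h(f)\partial^2_{ii}f\big]\,dx,
\end{equation}
where $Q_1,Q_2$ are the two halves of the negative quadrant. He conjectured that $\C^{1,1}$ regularity is enough, without the Morse condition, and proved this for radial functions. He also raised the question of analogous formulas for all additive functionals in higher dimensions.

We address both questions. Theorem \ref{thm:main} states that, for every $d\ge2$ and every $f$ in the Sobolev space $W^{d,1}(\R^d)$,
\begin{equation}\label{eq:intro-main}
\chi_f(h)=\frac1{\omega_d}\int_{\R^d}h(f)K_f\,dx,\qquad K_f=\frac{\langle\adj(-D^2f)\nabla f,\nabla f\rangle}{|\nabla f|^d},
\end{equation}
for all bounded measurable $h$ vanishing on $(-\infty,0]$. Both integrals converge absolutely, because
\begin{equation}\label{eq:intro-ineq}
\omega_d\int_0^\infty b(\{f\ge u\})\,du\le\int_{\R^d}|K_f|\,dx\le C_d\int_{\R^d}|D^df|\,dx,
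\end{equation}
where $b$ is the sum of the Betti numbers. With fewer derivatives the Euler primitive need not exist: it can be infinite for a function that is $\C^{d-1,\gamma}$ for every $\gamma<1$ (Proposition \ref{prop:sharp}).

The form of $K_f$ is classical. It is $|\nabla f|$ times the Gauss-Kronecker curvature of the level set, so that \eqref{eq:intro-main} is formally the Gauss-Bonnet theorem combined with the co-area formula. Bierm\'e and Desolneux used this route for $\C^2$ functions in the plane \cite{BD20}, and studied the corresponding curvature integrals for Gaussian fields in dimensions $2$ and $3$ \cite{BD3}. Jubin \cite{Jubin} gave integral formulas for the intrinsic volumes in any dimension, at a fixed regular value of a $\C^3$ function. The difficulty in \eqref{eq:intro-main} lies near the critical set. In the plane $|K_f|\le|D^2f|$. For $d\ge3$ the pointwise bound is $|D^2f|^{d-1}|\nabla f|^{2-d}$, which is not locally integrable even for $f(x)=x_1^2$. The second inequality in \eqref{eq:intro-ineq} is the main contribution of this paper.

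Integral bounds on the topology of level sets go back to Kronrod \cite{Kronrod}. They were extended by Vitushkin, Ivanov and Yomdin in terms of uniform norms of derivatives, see \cite{Yomdin}. For smooth planar functions, \eqref{eq:intro-ineq} is due to Polterovich and Sodin \cite{PS}. In higher dimensions, the strongest Sobolev result we know is that of Buhovsky, Payette, I.~Polterovich, L.~Polterovich, Shelukhin and Stojisavljevi\'c \cite{BPPPSS}. On a compact manifold and for $kp>d$, they bound the number of persistence bars of $|f|$ longer than $\delta$ by $C(\|f\|_{W^{k,p}}/\delta)^{d/k}+C$. Integration in $\delta$ controls the integrated Betti numbers when $k>d$. It diverges when $k=d$, and the case $(k,p)=(d,1)$ is outside their range. For $f\in W^{d,1}$, Bourgain, Korobkov and Kristensen \cite{BKK} proved the Morse-Sard property and showed that almost every level set is a finite union of $\C^1$ manifolds. We use their work to pass from smooth to Sobolev functions, and \eqref{eq:intro-ineq} makes their finiteness statement quantitative.\\

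Section \ref{sec:primitive} states the main theorem. It then derives \eqref{eq:LR} for $W^{2,1}$ functions, states the continuity of the Euler primitive in $f$, and gives formulas for the intrinsic volumes. Section \ref{sec:SN} treats shot noise processes in every dimension, without the Morse, convexity, isotropy and pointwise decay assumptions of \cite{LR}. Section \ref{sec:moments} gives moment bounds. The longer proofs are in the Appendix.

\section{Euler primitive}\label{sec:primitive}

Let $d\ge2$. We write $|\cdot|$ for Euclidean norms, $S^{d-1}$ for the unit sphere and $\omega_d$ for its area. The space $W^{d,1}=W^{d,1}(\R^d)$ has the norm $\sum_{k=0}^d\|D^kf\|_{L^1}$. Each of its elements has a continuous representative tending to $0$ at infinity, and we always use that one. Betti numbers are taken over a fixed field. Unless a dependence is indicated, positive constants $C,c$ depend only on $d$.

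\begin{definition}
For $p\in\R^d\setminus\{0\}$ and a symmetric $d\times d$ matrix $A$, put
\[
K(p,A)=\frac{\langle\adj(-A)p,p\rangle}{|p|^d}=|p|^{2-d}\det(-A|_{p^\perp}),
\]
where $\adj$ is the adjugate and $A|_L$ is the restriction of the quadratic form $A$ to the subspace $L$. Put $K(0,A)=0$. For a function $f$, let $K_f=K(\nabla f,D^2f)$ and $\nu_f=-\nabla f/|\nabla f|$. A product containing $K_f$ is $0$ where $\nabla f=0$. A \emph{test function} is a bounded Borel function on $\R$ vanishing on $(-\infty,0]$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $f\in W^{d,1}(\R^d)$.
\begin{enumerate}
\item[(i)] We have $\displaystyle\int_{\R^d}|K_f|\,dx\le C_d\int_{\R^d}|D^df|\,dx$.
\item[(ii)] For almost every $u>0$, the set $\{f\ge u\}$ is homeomorphic to a compact smooth manifold with boundary, possibly empty. Its Betti numbers are measurable in $u$, and their sum satisfies
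\[
\int_0^\infty b(\{f\ge u\})\,du\le\frac1{\omega_d}\int_{\R^d}|K_f|\,dx.
\]
In particular $\chi_f(h)$ is well defined for every test function $h$.
\item[(iii)] For every test function $h$ and every continuous $w:S^{d-1}\to\R$ with integral $1$,
\begin{equation}\label{eq:main}
\chi_f(h)=\int_{\R^d}h(f)\,w(\nu_f)\,K_f\,dx.
\end{equation}
\end{enumerate}
\end{theorem}

The choice $w=1/\omega_d$ gives \eqref{eq:intro-main}. Part (i) is proved in Section \ref{sec:ineq}, and parts (ii) and (iii) in Section \ref{sec:topology}.

The plan for (i) is as follows. When $f$ is a polynomial of degree less than $d$, we write $|K_f|$, suitably truncated, as the divergence of a vector field that depends only on the derivatives of $f$ at the current point. For a general $f$ we evaluate this field on the Taylor polynomial of $f$. The error is $|D^df|$ times the derivative of the field with respect to the coefficients of highest degree. We construct the field by carrying mass to infinity along a Markov chain, designed so that this derivative is bounded. Combining Taylor polynomials with bounds from real algebraic geometry is the method of \cite{Yomdin,BPPPSS}. The transport construction is what reaches the endpoint.

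\begin{remark}\label{rem:local}
The theorem localises. Let $W\subset\R^d$ be open, let $f\in W^{d,1}_{\rm loc}(W)$, and suppose that $\{f\ge u_0\}$ is compact. Take $\zeta\in\C_c^\infty(W)$ with $\zeta\ge0$ and $\zeta=1$ near this set. Applying the theorem to $\zeta\cdot(f-u_0)$ gives \eqref{eq:main} for bounded Borel $h$ vanishing on $(-\infty,u_0]$. Similarly, with $I=[0,1)^d$ and $I^*=(-1,2)^d$, multiplication by a cut-off gives
\begin{equation}\label{eq:local}
\int_I|K_f|\,dx\le C\|f\|_{W^{d,1}(I^*)}.
\end{equation}
\end{remark}

\begin{remark}
For $d=3$, Kato's inequality gives a short independent proof of (i). Let $f\in\C_c^\infty$, $g=\nabla f$ and $\rho=(|g|^2+\varepsilon^2)^{1/2}$, and let $\pi$ be the projection onto $g^\perp$. Then $\Delta\rho\ge|\pi Dg|^2/\rho-|\Delta g|$, while $|K_f|\le|\pi Dg|^2/(2|g|)$ where $g\neq0$. Integrating and letting $\varepsilon\to0$ yields $\int|K_f|\le\frac12\int|\nabla\Delta f|$. Our general proof does not give an explicit $C_d$.
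\end{remark}

\begin{corollary}\label{cor:random}
Let $f$ be a random element of $W^{d,1}$ with $\E\|D^df\|_{L^1}<\infty$. For every test function $h$, the variable $\chi_f(h)$ is integrable and
\[
\E\chi_f(h)=\frac1{\omega_d}\int_{\R^d}\E\big[h(f(x))K_f(x)\big]\,dx .
\]
\end{corollary}

\begin{proof}
Part (i) of the theorem allows us to apply Fubini's theorem to \eqref{eq:main}.
\end{proof}

The number of derivatives in Theorem \ref{thm:main} is optimal. In particular, the $\C^{1,1}$ conjecture has no literal counterpart for $d\ge3$.

\begin{proposition}\label{prop:sharp}
There is a compactly supported $f:\R^d\to\R$, of class $\C^{d-1,\gamma}$ for every $\gamma<1$, such that $\{f\ge u\}$ is a finite disjoint union of closed balls for each $u>1$, and $\int_1^2\chi(\{f\ge u\})\,du=\infty$.
\end{proposition}

\begin{proof}
For $i\ge2$ put $a_i=(i\log i)^{-1}$ and $r_i=(i\log^2i)^{-1/d}$. As $\sum r_i^d<\infty$, there are disjoint balls $B(x_i,r_i)$ inside one bounded set. Let $\varphi_0\in\C^\infty_c$ take values in $[0,1]$ and equal $1$ on that set. Let $\varphi\ge0$ be smooth, radially non-increasing and supported in the unit ball, with $\varphi(0)=1$. Set $f=\varphi_0+\sum_ia_i\varphi((\cdot-x_i)/r_i)$. The bumps have disjoint supports and $a_ir_i^{-s}\to0$ for every $s<d$, which gives the regularity. For $u>1$, the set $\{f\ge u\}$ consists of one ball for each $i$ with $a_i\ge u-1$. The integral is therefore $\sum a_i=\infty$.
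\end{proof}

\subsection{The planar formula for non-Morse functions}

Let
\begin{equation}\label{eq:Q}
Q_1=\{p\in\R^2:p_2\le p_1<0\},\qquad Q_2=\{p\in\R^2:p_1<p_2<0\}.
\end{equation}

\begin{theorem}\label{thm:plane}
Let $W\subset\R^2$ be open, $f\in W^{2,1}_{\rm loc}(W)$, and $h\in\C^1_c(\R)$. If $\{f\ge\min\supp h\}$ is compact, then \eqref{eq:LR} holds. This applies in particular to every $\C^{1,1}$ function with this compactness property.
\end{theorem}

\begin{proof}
By Remark \ref{rem:local} we may assume that $f\in W^{2,1}(\R^2)$ has compact support and that $h$ is a test function. Recall that $\nabla f\in L^2$ by the Sobolev inequality. Let $Q=Q_1\cup Q_2$, and consider the Lipschitz maps
\[
\psi(p)=\min(\max(p_1,p_2),0),\qquad\Psi(p)=\one_Q(p)\frac{p_1p_2}{|p|^2}\,p .
\]
Their compositions with $\nabla f$ belong to $W^{1,1}$. They vanish on $\{\nabla f\notin Q\}$, so their gradients vanish almost everywhere on that set. Below, indicators are evaluated at $\nabla f$. The usual rule for a maximum gives $\nabla[\psi(\nabla f)]=\sum_i\one_{Q_i}\nabla\partial_if$ almost everywhere. With $e=(1,1)$ we obtain
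\begin{align*}
\dv[h(f)\psi(\nabla f)e]={}&\sum_i\one_{Q_i}\big[h'(f)(\partial_if)^2+h(f)\partial_{ii}^2f\big]\\
&+\one_Q\big[h'(f)\partial_1f\partial_2f+h(f)\partial^2_{12}f\big].
\end{align*}
Where $\nabla f\in Q$, write $\nabla f/|\nabla f|=n=(n_1,n_2)$, $\tau=(-n_2,n_1)$ and $A=D^2f$. Then $K_f=-A(\tau,\tau)$, and
\begin{align*}
\dv[\Psi(\nabla f)]&=n_1n_2[A(n,n)+A(\tau,\tau)]+(n_1^2-n_2^2)A(n,\tau),\\
\partial^2_{12}f&=n_1n_2[A(n,n)-A(\tau,\tau)]+(n_1^2-n_2^2)A(n,\tau).
\end{align*}
Let $w(\nu)=2\max(\nu_1,0)\max(\nu_2,0)$, which has integral $1$ on $S^1$. It follows that
\[
\dv[h(f)\Psi(\nabla f)]=\one_Q\big[h'(f)\partial_1f\partial_2f+h(f)\partial^2_{12}f\big]-h(f)w(\nu_f)K_f .
\]
Both divergences have integral $0$. Subtract them and apply \eqref{eq:main}.
\end{proof}

\begin{remark}
In \cite{LR} all the inequalities in \eqref{eq:Q} are strict. This makes no difference when $\{\partial_1f=\partial_2f<0\}$ is negligible. In general the diagonal must be given to one of the two sets, even for Morse functions. To see this, put $y_1=x_1+x_2$, $y_2=x_1-x_2$ and
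\[
f=1-y_1^2-y_2^2\,\theta\big((y_1-\tfrac12)^2+y_2^2\big),
\]
where $\theta$ is smooth and non-decreasing, vanishes exactly on $(-\infty,1/100]$, and equals $1$ on $[1/50,\infty)$. The only critical point of $f$ is a non-degenerate maximum. Up to a null set, $\{\partial_1f=\partial_2f<0\}$ is a disc $D$, on which $\partial^2_{11}f=-2$. If $h=1$ near $f(D)$, this disc contributes twice its area to \eqref{eq:LR}.
\end{remark}

\subsection{Continuity in $f$}

By Theorem \ref{thm:main} we may identify $\chi_f$ with the element $u\mapsto\chi(\{f\ge u\})$ of $L^1(0,\infty)$.

\begin{theorem}\label{thm:cont}
The map $f\mapsto K_f$ is continuous from $W^{d,1}$ to $L^1(\R^d)$. The map $f\mapsto\chi_f$ is continuous from $W^{d,1}$ to $L^1(0,\infty)$.
\end{theorem}

The first assertion is proved in Section \ref{sec:cont}, and the second at the end of Section \ref{sec:topology}.

\subsection{Intrinsic volumes}

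Let $2\le k\le d$. For a smooth compact domain $D$, Crofton's formula gives the intrinsic volume of degree $d-k$ as $\mathcal L_{d-k}(D)=\int\chi(D\cap F)\,dF$. Here $dF$ is the suitably normalised invariant measure on affine $k$-planes, see \cite{SW}. We take this as the definition for Sobolev functions. If $f\in W^{k,1}(\R^d)$, then $f|_F\in W^{k,1}(F)$ for almost every $F$, and we set
\[
\mathcal L_{d-k}(\{f\ge\cdot\,\})=\int\chi_{f|_F}\,dF .
\]
By Theorems \ref{thm:main} and \ref{thm:cont} in dimension $k$, this is a convergent Bochner integral in $L^1(0,\infty)$. Let $e_j$ denote the $j$-th elementary symmetric function of the eigenvalues.

\begin{theorem}\label{thm:LK}
Let $2\le k\le d$ and $f\in W^{k,1}(\R^d)$. Put $K^{(k)}_f=|\nabla f|^{2-k}e_{k-1}(-D^2f|_{\nabla f^\perp})$, with the value $0$ where $\nabla f=0$. Then $\|K_f^{(k)}\|_{L^1}\le C\|D^kf\|_{L^1}$, and for every test function $h$,
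\[
\int_0^\infty h(u)\mathcal L_{d-k}(\{f\ge u\})\,du=\frac1{\omega_k}\int_{\R^d}h(f)K^{(k)}_f\,dx .
\]
\end{theorem}

\begin{proof}
Fix $p\ne0$ and a symmetric $A$. Let $L$ be a uniform random $k$-dimensional subspace, and let $p_L$ be the projection of $p$ onto $L$. The function $K$ of the space $L$ takes the value
\[
K(p_L,A|_L)=|p_L|^{2-k}\det(-A|_{L\cap p^\perp}).
\]
By invariance under the orthogonal maps fixing $p$, the space $L\cap p^\perp$ is uniform in $p^\perp$ and independent of $|p_L|$. Since $e_{k-1}$ is the sum of the principal minors of order $k-1$ in any orthonormal basis, the determinant has mean $\binom{d-1}{k-1}^{-1}e_{k-1}(-A|_{p^\perp})$. Also $\E|p_L|^{2-k}<\infty$, because the probability that $|p_L|\le t|p|$ is $O(t^k)$. So the mean of $K(p_L,A|_L)$ is a positive constant times $|p|^{2-k}e_{k-1}(-A|_{p^\perp})$.

Now apply Theorem \ref{thm:main} on almost every $F$ and integrate in $F$. Part (i) gives the inequality and justifies Fubini's theorem. Part (iii) gives the identity up to a constant depending on $d$ and $k$. Testing on a radial function identifies the constant, since $\mathcal L_{d-k}(B(0,r))=\binom{d-1}{k-1}\omega_dr^{d-k}/\omega_k$.
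\end{proof}

The remaining cases $k=0$ and $k=1$ are Fubini's theorem and the co-area formula.

\section{Euler characteristic of a shot noise process}\label{sec:SN}

Let $\mu$ be a probability measure on $W^{d,1}$ such that
\begin{equation}\label{eq:mu}
\int\|g\|_{W^{d,1}}\,\mu(dg)<\infty .
\end{equation}
Let $\Pi$ be a Poisson process on $\R^d\times W^{d,1}$ with intensity $dy\,\mu(dg)$. With $W_n=[0,n)^d$, define
\[
f_n=\sum_{(y,g)\in\Pi,\ y\in W_n}g(\cdot-y),\qquad f=\sum_{(y,g)\in\Pi}g(\cdot-y).
\]
The first sum is finite, and Corollary \ref{cor:random} applies to it. By \eqref{eq:mu}, the second almost surely converges absolutely in $W^{d,1}$ on every cube. We evaluate derivatives of $g$ through their precise representatives, and sum term by term. The vector $(f,\nabla f,D^2f)(0)$ then has the characteristic function
\[
\xi\mapsto\exp\iint\big(e^{\imath\langle\xi,(g,\nabla g,D^2g)(y)\rangle}-1\big)\,dy\,\mu(dg).
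\]

\begin{theorem}\label{thm:SN}
Assume \eqref{eq:mu}. Then $\E|K_f(0)|<\infty$, and for every test function $h$,
\[
\frac{\chi_{f_n}(h)}{n^d}\longrightarrow\frac1{\omega_d}\E\big[h(f(0))K_f(0)\big]\qquad\text{in $L^1$, as }n\to\infty .
\]
\end{theorem}

The proof is in Section \ref{sec:proof-SN}. The kernels may change sign, have compact support, or be constant on open sets. One may take $h(u)=e^{\imath tu}\one_{\{u>0\}}$, which gives the Fourier transform considered in \cite{LR}.

\section{Moments of higher order}\label{sec:moments}

The bound in Theorem \ref{thm:main} is a seminorm of $f$, so moments of $D^df$ pass directly to the Euler primitive.

\begin{proposition}
Let $f$ be a random element of $W^{d,1}$, and let $X=\int_0^\infty|\chi(\{f\ge u\})|\,du$. For $r\ge1$,
\[
(\E X^r)^{1/r}\le C\int_{\R^d}\big(\E|D^df(x)|^r\big)^{1/r}dx .
\]
If $f$ is Gaussian, then $\E e^{\varepsilon X^2}<\infty$ for some $\varepsilon>0$. For the shot noise field $f_n$ and $\lambda>0$,
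\[
\log\E e^{\lambda X}\le n^d\int\big(e^{C\lambda\|D^dg\|_{L^1}}-1\big)\mu(dg).
\]
\end{proposition}

\begin{proof}
The variable $X$ is measurable by Theorem \ref{thm:cont}, and $X\le C\|D^df\|_{L^1}$ by Theorem \ref{thm:main}. The first claim follows from Minkowski's inequality and the second from Fernique's theorem. The third follows from the triangle inequality and the exponential formula for Poisson sums.
\end{proof}

\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{subsection}{0}\setcounter{equation}{0}\setcounter{definition}{0}

\subsection{Proof of Theorem \ref{thm:main}(i)}\label{sec:ineq}

For $d=2$ we have $|K_f|\le|D^2f|$. Assume from now on that $d\ge3$.

\paragraph{Polynomial gradient fields.}
Let $\PP$ be the space of polynomial maps $P:\R^d\to\R^d$ of degree at most $d-2$ whose Jacobian matrix $DP$ is symmetric. Let $\PP^*=\PP\setminus\{0\}$, and let $\|P\|$ be the Euclidean norm of the coefficients. The homogeneous parts $P_{[0]},\dots,P_{[d-2]}$ of $P$ lie in $\PP$ and are orthogonal. For $P\in\PP^*$, $y\in\R^d$ and $s>0$, put
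\[
P^{y,s}(z)=P(y+sz),\qquad\alpha(P)=\frac{\|P-P(0)\|}{|P(0)|}\in[0,\infty],\qquad m(P)=\min(1,\alpha(P)).
\]
Thus $\alpha(P^{y,s})$ is the relative oscillation of $P$ around $y$ at scale $s$. Clearly
\begin{equation}\label{eq:double}
\alpha(P^{y,2s})\ge2\alpha(P^{y,s}).
\end{equation}
Translations by vectors of length at most $L$ act boundedly on $\PP$. Applying this to $P^{y,s}$ and to $P^{y,s}-P(y)$, we get
\begin{equation}\label{eq:shift}
\|P^{y',s}\|\le C_L\|P^{y,s}\|,\qquad m(P^{y',s})\le C_L\,m(P^{y,s})\qquad\text{if }|y'-y|\le Ls .
\end{equation}

Let $n=P/|P|$. Let $J_k(y)$ be the sum of the absolute values of the $k\times k$ minors of $Dn(y)$, with $J_k(y)=0$ if $P(y)=0$.

\begin{lemma}\label{lem:poly}
Let $P\in\PP^*$, $s>0$, $L\ge1$ and $k\in\{d-2,d-1\}$. Then
\begin{equation}\label{eq:J}
J_k(y)\le Cs^{-k}\alpha(P^{y,s})^k,\qquad\int_{B(0,Ls)}J_k\,dy\le C_Ls^{d-k}m(P^{0,s}).
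\end{equation}
If $p=P(y)\ne0$ and $A=DP(y)$, then at the point $(p,A)$
\begin{equation}\label{eq:K}
|K|\le C|p|J_{d-1}(y),\qquad|\partial_pK|\le CJ_{d-1}(y),\qquad|\partial_AK|\le CJ_{d-2}(y).
\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{eq:J} follows from $|Dn|\le|DP|/|P|$. Together with \eqref{eq:shift}, it gives the second one when $m(P^{0,s})$ is below a constant depending on $L$. It remains to bound the integral by $C_Ls^{d-k}$.

Fix a minor, and freeze the $d-k$ variables in which it takes no derivative. The minor is then the Jacobian of a map $F$ from an open subset of $\R^k$ to $[-1,1]^k$, formed by $k$ coordinates of $n$. A solution of $F(y)=\xi$ with non-zero Jacobian gives an isolated real solution $(y,t)$, with $t=|P(y)|$, of the polynomial system $t^2=|P(y)|^2$, $P_i(y)=t\xi_i$. Here $i$ runs over the chosen coordinates. The number of components of a real algebraic set is bounded in terms of the degrees and the number of variables \cite{Milnor64}. So there are at most $C$ such solutions, and the area formula gives $\int|\det DF|\le C$. Now integrate the frozen variables over $[-Ls,Ls]^{d-k}$.

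For \eqref{eq:K}, let $A_1,\dots,A_d$ be the columns of $A$. By Cramer's rule,
\[
(\adj(A)p)_i=\det(A_1,\dots,A_{i-1},p,A_{i+1},\dots,A_d).
\]
In a determinant having $p$ as a column, $A_l$ may be replaced by $|p|\partial_ln$, since the two differ by a multiple of $p$. Hence $|\adj(A)p|\le C|p|^dJ_{d-1}$, which gives the first bound. As $A$ is symmetric, the gradient of $\langle\adj(A)p,p\rangle$ in $p$ is $2\adj(A)p$, which gives the second. The derivative of the displayed determinant in the direction of a matrix $B$ is a sum of determinants, each formed by $p$, one column of $B$ and $d-2$ columns of $A$. Its size is at most $C|B||p|^{d-1}J_{d-2}$, which gives the third bound.
\end{proof}

\paragraph{A jump rule.}
Let $\PP_{\rm hom}$ be the set of non-zero elements of $\PP$ that are homogeneous of some degree $k\ge1$. The function $\delta(P)=\dist(P,\PP_{\rm hom})/\|P\|$ is continuous on $\PP^*$ and vanishes exactly on $\PP_{\rm hom}$. The next lemma moves a point where $P$ is nearly constant at scale $1$ to a point where it is nearly constant at scale $2$. The move avoids the points around which $P$ is nearly homogeneous.

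\begin{lemma}\label{lem:jump}
There are $R\ge1$, $\eta\in(0,1)$ and a smooth function $q:\PP^*\times\R^d\to[0,\infty)$, depending only on $d$, with the following properties.
\begin{enumerate}
\item[(a)] $q(P,\cdot)$ is a probability density supported in $B(0,R)$, and $q(\lambda P,v)=q(P,v)$ for $\lambda>0$.
\item[(b)] $q(P,\cdot)$ is the same for all $P$ with $\alpha(P)\le\eta$.
\item[(c)] If $\alpha(P)\le1$ and $q(P,v)>0$, then $\alpha(P^{v,2})\le1$, and $\delta(P^{\tau v,1})\ge\eta$ for all $\tau\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbb S$ be the unit sphere of $\PP$. Let $G=\mathbb S\cap\{\alpha\le1\}$, and let $G_0\subset G$ consist of the constant fields. Both sets are compact. Call $(P,v)\in\mathbb S\times\R^d$ \emph{admissible} if $\alpha(P^{v,2})<1$ and $P^{\tau v,1}\notin\PP_{\rm hom}$ for all $\tau\in[0,1]$. This is an open condition, and $G_0\times\{0\}$ is admissible.

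Every $P\in G$ of degree $k\ge1$ also belongs to an admissible pair. Indeed, choose $\theta\in\R^d$ with $P_{[k]}(\theta)\ne0$. As $|t|\to\infty$, $|P(t\theta)|$ has order $|t|^k$, while all derivatives of $P$ at $t\theta$ are $O(|t|^{k-1})$. Thus $\alpha(P^{t\theta,2})\to0$. If $P^{t_0\theta,1}\in\PP_{\rm hom}$, then $P^{t_0\theta,1}=P_{[k]}$, and so $P(t\theta)=(t-t_0)^kP_{[k]}(\theta)$ for all $t$. There is therefore at most one such $t_0$, and it is not $0$ because $P(0)\neq0$. Take $v=t\theta$ with $|t|$ large, and with $tt_0<0$ if $t_0$ exists.

By compactness, $G$ is covered by open sets $U_0,\dots,U_l\subset\mathbb S$ for which there are balls $B_i\subset\R^d$ with $\overline{U_i}\times\overline{B_i}$ admissible. We can arrange that $U_0\supset G_0$ and that $\overline{U_i}\cap G_0=\emptyset$ for $i\ge1$. Add $U_{l+1}=\mathbb S\setminus G$, whose closure also misses $G_0$, with any ball $B_{l+1}$. Let $(\varphi_i)$ be a smooth partition of unity on $\mathbb S$ subordinate to this cover, and let $\rho_i$ be a smooth probability density supported in $B_i$. Put $q(P,v)=\sum_i\varphi_i(P/\|P\|)\rho_i(v)$. Then (a) holds for large $R$, and by compactness (b) and (c) hold for small $\eta$.
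\end{proof}

\paragraph{Mass and flux.}
Fix $\Lambda>0$ and $s_0\in(0,1]$, and put $s_j=2^js_0$. The constants $C,c$ will not depend on $\Lambda$ or $s_0$. Choose $\beta\in\C^1(\R)$ with
\[
(|t|-2\Lambda)_+\le\beta(t)\le(|t|-\Lambda)_+,\qquad|\beta'|\le1 .
\]
Choose once and for all a smooth $\vartheta:\PP^*\to[0,1]$, homogeneous of degree $0$, equal to $1$ on $\{\alpha\le1/2\}$ and to $0$ on $\{\alpha\ge1\}$. For $P\in\PP^*$, define an initial mass and transition densities by
\[
\sigma(P,y)=\vartheta(P^{y,s_0})\,\beta\big(K(P(y),DP(y))\big),\qquad
\pi_j(y,y')=s_j^{-d}\,q\Big(P^{y,s_j},\frac{y'-y}{s_j}\Big).
\]
The mass after $j$ jumps and the flux carried by the next jump are
\begin{gather*}
M_0(P,x)=\sigma(P,x),\qquad M_{j+1}(P,x)=\int M_j(P,y)\pi_j(y,x)\,dy,\\
V_j(P,x)=s_j\int_0^1\!\!\int M_j(P,x-\tau s_jv)\,q(P^{x-\tau s_jv,s_j},v)\,v\,dv\,d\tau .
\end{gather*}
These functions are $\C^1$ on $\PP^*\times\R^d$, since $\vartheta$ cuts off the singularity of $K$. They vanish when $P$ is constant. Write $M_j(P)=M_j(P,0)$ and $V_j(P)=V_j(P,0)$. The construction commutes with translations, so $M_j(P,x)=M_j(P^{x,1})$ and $V_j(P,x)=V_j(P^{x,1})$.

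For any $\C^1$ function $F$ we have $\dv_x[s_jF(x-\tau s_jv)v]=-\partial_\tau[F(x-\tau s_jv)]$. Integrating in $\tau$ and $v$ gives the balance law
\begin{equation}\label{eq:balance}
\dv_x\big[V_j(P^{x,1})\big]=M_j(P^{x,1})-M_{j+1}(P^{x,1}).
\end{equation}

\begin{lemma}\label{lem:flux}
\begin{enumerate}
\item[(a)] If $P\in\PP^*$ and $E\in\PP$ is homogeneous of degree $d-2$, then
\[
\sum_{j\ge0}|dV_j(P)[E]|\le C\|E\|.
\]
\item[(b)] If $P\in\PP^*$ and $s_j\ge1$, then $M_j(P)+|V_j(P)|\le C\|P\|/s_j$.
\item[(c)] For every compact set $\mathcal K\subset\{P\in\PP:P(0)\ne0\}$,
\[
\lim_{\Lambda\to\infty}\ \limsup_{s_0\to0}\ \sup_{P\in\mathcal K}\ \sum_{j\ge0}|V_j(P)|=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|E\|=1$, and denote by a dot the derivative with respect to $P$ in the direction $E$.

\emph{Step 1: one scale.} Fix $j$, and write $s=s_j$ and $m_j=m(P^{0,s})$. We claim that, for $|x|\le Rs$,
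\begin{equation}\label{eq:M}
M_j(P,x)\le Cs^{1-d}\|P^{0,s}\|\,m_j,\qquad|\dot M_j(P,x)|\le Cm_j/s .
\end{equation}
For $|y|\le3Rs$ and $i\le j$ we have
\[
|P(y)|\le C\|P^{0,s}\|,\qquad\|E^{y,s_i}\|\le Cs^{d-2},\qquad|DE(y)|\le Cs^{d-3}.
\]
By homogeneity, the differentials of $\vartheta$ and $q(\cdot,v)$ at a point $P'$ have norm at most $C/\|P'\|$. Using $\|P^{y,s_0}\|\ge|P(y)|$ and \eqref{eq:K}, we get for these $y$
\begin{equation}\label{eq:sigma}
\sigma\le C|P|J_{d-1},\qquad|\dot\sigma|\le C\big(s^{d-2}J_{d-1}+s^{d-3}J_{d-2}\big).
\end{equation}
Both $\sigma$ and $\dot\sigma$ vanish unless $\alpha(P^{y,s_0})\le1$. For $j=0$, the claim therefore follows from the pointwise bound in \eqref{eq:J} and from \eqref{eq:shift}.

For $j\ge1$ we have $M_j(P,x)=\int\sigma(P,y)p_j(y,x)\,dy$, where
\[
p_j(y,x)=\int\prod_{i=0}^{j-1}\pi_i(y_i,y_{i+1})\,dy_1\cdots dy_{j-1},\qquad y_0=y,\quad y_j=x.
\]
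Only paths with $|y_i-y|\le Rs_i$ for all $i\le j$ contribute. In particular $|y|\le2Rs$ and $|y_i|\le3Rs$. Bound the last factor by $Cs^{-d}$ and integrate each other factor in its second variable. This gives $p_j\le Cs^{-d}$, so
\begin{equation}\label{eq:Msigma}
M_j(P,x)\le Cs^{-d}\int_{B(0,2Rs)}\sigma(P,y)\,dy .
\end{equation}
The first part of \eqref{eq:M} follows from \eqref{eq:sigma} and \eqref{eq:J}.

To estimate $\dot p_j(y,x)$, assume $P(y)\ne0$ and put $\alpha_i=\alpha(P^{y,s_i})$. By Lemma \ref{lem:jump}(b), $\dot\pi_i(y_i,\cdot)=0$ unless $\alpha(P^{y_i,s_i})\ge\eta$. In that case \eqref{eq:shift} gives $\alpha_i\ge c$ and $\|P^{y_i,s_i}\|\ge c\|P^{y,s_i}\|\ge c\,\alpha_i|P(y)|$. Hence
\[
|\dot\pi_i(y_i,y')|\le Cs_i^{-d}\one_{\{|y'-y_i|\le Rs_i\}}\,\frac{s^{d-2}}{|P(y)|}\,\frac{\one_{\{\alpha_i\ge c\}}}{\alpha_i}.
\]
By \eqref{eq:double}, the sum of $1/\alpha_i$ over the indices with $\alpha_i\ge c$ is at most $2/c$. Differentiating the product and integrating as before, we find $|\dot p_j(y,x)|\le Cs^{-d}s^{d-2}/|P(y)|$. With \eqref{eq:sigma} and \eqref{eq:J}, this gives
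\[
|\dot M_j(P,x)|\le Cs^{-d}\int_{B(0,2Rs)}\big(s^{d-2}J_{d-1}+s^{d-3}J_{d-2}\big)dy\le Cm_j/s,
\]
and \eqref{eq:M} is proved.

In the definition of $V_j(P)$, the factor $q$ is bounded. By \eqref{eq:shift}, its derivative in the direction $E$ is at most $Cs^{d-2}/\|P^{0,s}\|$. So \eqref{eq:M} yields
\begin{equation}\label{eq:V}
|V_j(P)|\le Cs_j^{2-d}\|P^{0,s_j}\|,\qquad|\dot V_j(P)|\le Cm_j .
\end{equation}

\emph{Step 2: the scales that contribute.} By induction, using Lemma \ref{lem:jump}(c) and the identity $(P^{y,s})^{v,2}=P^{y+sv,2s}$, we have $M_j(P,y)=0$ unless $\alpha(P^{y,s_j})\le1$. Suppose that $V_j(P)\ne0$. Then there are $\tau,v$ such that $y=-\tau s_jv$ satisfies $\alpha(P^{y,s_j})\le1$ and $q(P^{y,s_j},v)>0$. Since $(P^{y,s_j})^{\tau v,1}=P^{0,s_j}$, Lemma \ref{lem:jump}(c) gives
\begin{equation}\label{eq:active}
\delta(P^{0,s_j})\ge\eta .
\end{equation}
Call $j$ \emph{active} for $P$ if \eqref{eq:active} holds. The set of $P$ for which $j$ is not active is open, so both $V_j$ and $dV_j$ vanish on it.

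\emph{Step 3: proof of (a).} By \eqref{eq:V}, it suffices to bound the sum of $m_j$ over active $j$. By \eqref{eq:double}, the indices with $\alpha(P^{0,s_j})\le1$ contribute at most $2$. Let $j$ be active with $\alpha(P^{0,s_j})>1$. Put $a_l=\|P_{[l]}\|$, and let $k$ maximise $a_ks_j^k$ among $k\ge1$. Then $\|P^{0,s_j}\|\le Ca_ks_j^k$. By \eqref{eq:active}, the other homogeneous parts of $P^{0,s_j}$ have total norm at least $\eta\|P^{0,s_j}\|$. So some $l\ne k$ satisfies
\[
c\le\frac{a_l}{a_k}\,s_j^{\,l-k}\le C .
\]
For each pair $(k,l)$ this holds for at most $C$ values of $j$. As $m_j\le1$, (a) follows.

\emph{Step 4: proof of (b).} Let $s=s_j\ge1$. The bound on $M_j$ follows from \eqref{eq:M} and $\|P^{0,s}\|\le s^{d-2}\|P\|$. If $j$ is active, then
\[
\eta\|P^{0,s}\|\le\|P^{0,s}-s^{d-2}P_{[d-2]}\|\le s^{d-3}\|P\|,
\]
and \eqref{eq:V} gives the bound on $V_j$.

\emph{Step 5: proof of (c).} Choose $r\in(0,1)$ such that $|P|\ge r$ on $B(0,2Rr)$ for all $P\in\mathcal K$, and let $s_0\le r$. For large $\Lambda$ the mass $\sigma(P,\cdot)$ vanishes on this ball, so $V_j(P)=0$ whenever $s_j\le r$. Fix $\rho>1$. By (b), the scales $s_j\ge\rho$ contribute at most $C\|P\|/\rho$.

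Since $|K(p,A)|\le|A|^{d-1}|p|^{2-d}$, on $B(0,2R\rho)$ we have $\sigma(P,y)=0$ unless $|P(y)|\le\varepsilon$, where $\varepsilon=C_{\mathcal K,\rho}\Lambda^{-1/(d-2)}$. Thus $\sigma\le C\varepsilon J_{d-1}$ there. For $r<s_j<\rho$, \eqref{eq:Msigma} and \eqref{eq:J} now give $|V_j(P)|\le C\varepsilon s_j^{2-d}$. These scales contribute at most $C\varepsilon r^{2-d}$. Let $\Lambda\to\infty$, and then $\rho\to\infty$.
\end{proof}

\paragraph{From polynomials to functions.}
For $f\in W^{d,1}_{\rm loc}$ and almost every $x$, let $T_xf\in\PP$ be the Taylor polynomial of degree $d-2$ of $z\mapsto\nabla f(x+z)$, formed with the weak derivatives of $f$ at $x$. The next statement is slightly stronger than (i). The extra strength will give the continuity of $K_f$.

\begin{proposition}\label{prop:key}
Let $\phi:\PP\to[0,1]$ be smooth, with compact support in $\{P:P(0)\ne0\}$. For all $f\in W^{d,1}$ and $\Lambda>0$,
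\begin{multline}\label{eq:key}
\int\big(1-\phi(T_xf)\big)\big(|K_f|-2\Lambda\big)_+dx\\
\le C\int\big(1-\phi(T_xf)\big)|D^df|\,dx+\varepsilon_\phi(\Lambda)\|f\|_{W^{d,1}} .
\end{multline}
Here $\varepsilon_\phi(\Lambda)$ does not depend on $f$, tends to $0$ as $\Lambda\to\infty$, and is identically $0$ if $\phi=0$.
\end{proposition}

\begin{proof}
Let $f_0\in\C_c^\infty$, and let $a\ne0$ be a regular value of $\nabla f_0$. Put $F(x)=f_0(x)-\langle a,x\rangle$ and $T_x=T_xF$. The gradient and the Hessian of $F$ never vanish together, so $T_x\in\PP^*$ for all $x$. Outside the support of $f_0$, $T_x$ is a constant field, so $M_j(T_x)$ and $V_j(T_x)$ vanish there.

Differentiating the Taylor polynomial in its base point gives
\[
\partial_{x_i}T_x=\partial_{z_i}T_x+E_{i,x},\qquad E_{i,x}(z)=\frac{D^{d-2}(\nabla\partial_if_0)(x)[z,\dots,z]}{(d-2)!}.
\]
The field $E_{i,x}\in\PP$ is homogeneous of degree $d-2$, and $\|E_{i,x}\|\le C|D^df_0(x)|$. The term $\partial_{z_i}T_x$ is the derivative of $y\mapsto(T_x)^{y,1}$ in $y_i$ at $y=0$. The chain rule and \eqref{eq:balance} therefore give
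\[
\dv_x[V_j(T_x)]=M_j(T_x)-M_{j+1}(T_x)+\sum_{i=1}^d\big(dV_j(T_x)[E_{i,x}]\big)_i .
\]
Sum over $j<N$, put $V=\sum_{j<N}V_j$, and use Lemma \ref{lem:flux}(a):
\[
M_0(T_x)\le\dv_x[V(T_x)]+M_N(T_x)+C|D^df_0(x)| .
\]
Multiply by $1-\phi(T_x)$ and integrate. We have $\|\nabla_xT_x\|\le C\sum_{k=2}^d|D^kf_0(x)|$. After an integration by parts, the divergence term is therefore at most
\[
C\|d\phi\|_\infty\sup_{P\in\supp\phi}\sum_j|V_j(P)|\cdot\|f_0\|_{W^{d,1}} .
\]
Let $\varepsilon_\phi(\Lambda)$ be the upper limit, as $s_0\to0$, of the factor in front of $\|f_0\|_{W^{d,1}}$. By Lemma \ref{lem:flux}(c) it has the stated properties. By Lemma \ref{lem:flux}(b), the term with $M_N$ tends to $0$ as $N\to\infty$. As $s_0\to0$, $M_0(T_x)\to\beta(K_F(x))$ for every $x$. Fatou's lemma now gives \eqref{eq:key} for $F$, with $\|f_0\|_{W^{d,1}}$ in the last term.

Finally, let $f_0\to f$ in $W^{d,1}$, with all derivatives up to order $d$ converging almost everywhere. Let $a\to0$ at the same time, which Sard's theorem allows. The right side converges. The integrand on the left is a non-negative lower semicontinuous function of the derivatives, since it vanishes where the gradient does and is continuous elsewhere. A second application of Fatou's lemma concludes.
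\end{proof}

Taking $\phi=0$ and letting $\Lambda\to0$ proves Theorem \ref{thm:main}(i).

\subsection{Proof of the continuity of $K_f$}\label{sec:cont}

Let $f_i\to f$ in $W^{d,1}$. It suffices to prove that $K_{f_i}\to K_f$ in $L^1$ along a subsequence, so we assume that all derivatives up to order $d$ converge almost everywhere. On $Z=\{\nabla f=0\}$ we have $D^kf=0$ almost everywhere, for $2\le k\le d$. Hence $K_{f_i}=K_{f_i-f}$ almost everywhere on $Z$, and $K_{f_i}\to0$ in $L^1(Z)$ by Theorem \ref{thm:main}(i). Outside $Z$, $K_{f_i}\to K_f$ almost everywhere. We conclude with Vitali's convergence theorem, whose hypotheses we now check.

By \eqref{eq:local}, $\sup_i\int_{|x|>\rho}|K_{f_i}|\to0$ as $\rho\to\infty$. Uniform integrability is clear for $d=2$. For $d\ge3$, take $\phi$ as in Proposition \ref{prop:key}. For large $\Lambda$ we have $|K(P(0),DP(0))|\le2\Lambda$ on $\supp\phi$, so the factor $1-\phi$ can be removed from the left side of \eqref{eq:key}. Thus
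\[
\limsup_{\Lambda\to\infty}\limsup_{i\to\infty}\int(|K_{f_i}|-2\Lambda)_+\,dx\le C\int\big(1-\phi(T_xf)\big)|D^df|\,dx .
\]
As $\phi$ increases to the indicator of $\{P(0)\ne0\}$, the right side tends to $C\int_Z|D^df|=0$. This proves uniform integrability, and the first assertion of Theorem \ref{thm:cont}.

To handle discontinuous test functions we use a known type of result on the convergence of image measures in variation, see \cite{DLS}. We include a proof.

\begin{lemma}\label{lem:image}
Let $f_i\to f$ in $W^{1,1}(\R^d)$ and $\kappa_i\to\kappa$ in $L^1(\R^d)$, where $\kappa=0$ almost everywhere on $\{\nabla f=0\}$. Then $\int h(f_i)\kappa_i\to\int h(f)\kappa$, uniformly over Borel functions $h$ with $|h|\le1$.
\end{lemma}

\begin{proof}
We may take $\kappa_i=\kappa$. We may also restrict to continuous $h$, since these determine the total variation of a finite measure. By duality, the functions $\langle Y,\nabla f\rangle$ with $Y\in\C_c^\infty(\R^d,\R^d)$ are dense in $L^1(\{\nabla f\ne0\})$. So we may assume $\kappa=\langle Y,\nabla f\rangle$. If $H'=h$, then $\int h(f_i)\langle Y,\nabla f_i\rangle=-\int H(f_i)\dv Y$, and likewise for $f$. Hence
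\[
\Big|\int\big(h(f_i)-h(f)\big)\kappa\,dx\Big|\le\|\dv Y\|_\infty\|f_i-f\|_{L^1}+\|Y\|_\infty\|\nabla f_i-\nabla f\|_{L^1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(ii) and (iii)}\label{sec:topology}

Let $\mathcal H^1_\infty$ be the one-dimensional Hausdorff content and $\mathcal M$ the Hardy-Littlewood maximal operator. We use four facts about a function $v\in W^{d,1}$. They are Lemma 1.4 and Theorems 1.5, 2.1 and 4.1 in the arXiv version of \cite{BKK}. The second is due to Adams \cite{Adams}.
\begin{enumerate}
\item[(F1)] On a cube $U$ of side $\ell$, the oscillation of $v$ is at most $C\ell^{1-d}\int_U|\nabla v|+C\int_U|D^dv|$.
\item[(F2)] $\mathcal H^1_\infty(\{\mathcal M|\nabla v|>\lambda\})\le C\|D^dv\|_{L^1}/\lambda$ for $\lambda>0$.
\item[(F3)] If $\mathcal H^1_\infty(A_i)\to0$, then the outer Lebesgue measure of $v(A_i)$ tends to $0$.
\item[(F4)] The image under $v$ of the set of points where $v$ is differentiable with zero differential is negligible.
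\end{enumerate}

Let $f_t=f*\rho_t$, where $\rho_t=t^{-d}\rho(\cdot/t)$ and $\rho$ is a smooth probability density supported in the unit ball.

\begin{lemma}\label{lem:stable}
Let $f\in W^{d,1}$. For almost every $u>0$ the following holds for all small $t$: the level $u$ is a regular value of $f_t$, and $\{f_t\ge u\}$ is homeomorphic to $\{f\ge u\}$.
\end{lemma}

\begin{proof}
\emph{Step 1: uniform differentiability on the level set.} This step adapts the approximation argument of \cite{BKK}. For $v\in W^{d,1}$ put
\[
\Gamma v(x)=\mathcal M|\nabla v|(x)+\sup_{r>0}\frac1r\int_{B(x,r)}|D^dv| .
\]
By (F1), $|v(y)-v(x)|\le C|y-x|\,\Gamma v(x)$ for all $x\ne y$. By (F2) and Vitali's covering lemma, $\mathcal H^1_\infty(\{\Gamma v>\lambda\})\le C\|D^dv\|_{L^1}/\lambda$.

Choose $\varphi_i\in\C^\infty_c$ with $\|f-\varphi_i\|_{W^{d,1}}\le4^{-i}$. The sets $A_l=\bigcup_{i\ge l}\{\Gamma(f-\varphi_i)>2^{-i}\}$ have content at most $C2^{-l}$. By (F3), for almost every $u>0$ the compact set $\Sigma=\{f=u\}$ misses some $A_l$. For $x\in\Sigma$, $y\in\R^d$ and $i\ge l$ we then have
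\[
|(f-\varphi_i)(y)-(f-\varphi_i)(x)|\le C2^{-i}|y-x| .
\]
It follows that $\nabla\varphi_i$ converges uniformly on $\Sigma$ to a continuous map $a$, and that
\begin{equation}\label{eq:unif}
f(y)=u+\langle a(x),y-x\rangle+o(|y-x|)\qquad\text{uniformly in }x\in\Sigma .
\end{equation}
By (F4), we may also assume that $a$ does not vanish. Convolving \eqref{eq:unif} with $\nabla\rho_t$ shows that, for each fixed $L'$,
\begin{equation}\label{eq:grad}
\nabla f_t(y)=a(x)+o(1)\qquad\text{as }t\to0,\text{ uniformly for }x\in\Sigma,\ |y-x|\le L't .
\end{equation}

\emph{Step 2: the homeomorphism.} If $\dist(y,\Sigma)>t$, then $f-u$ has constant sign on the closed ball $B(y,t)$. So $f_t(y)-u$ and $f(y)-u$ have the same non-zero sign. This settles the case $\Sigma=\emptyset$.

Otherwise, choose a smooth compactly supported vector field $X$ with $\langle X,a\rangle\ge1$ on $\Sigma$, and let $\Phi_\tau$ be its flow. By \eqref{eq:unif} there is $\tau_0>0$ such that $f(\Phi_\tau x)-u$ has the sign of $\tau$, for $x\in\Sigma$ and $|\tau|\le2\tau_0$. Hence $(x,\tau)\mapsto\Phi_\tau x$ is injective on $\Sigma\times[-\tau_0,\tau_0]$, and is a homeomorphism onto its image $U$. Put $L=1+\max|a|$, and let $U_t\subset U$ be the part where $|\tau|\le Lt$.

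If $x\in\Sigma$, $|y-x|\le t$ and $|\tau|\le Lt$, then
\[
f(\Phi_\tau y)-u=\langle a(x),y-x\rangle+\tau\langle a(x),X(x)\rangle+o(t).
\]
For small $t$ this changes sign between $\tau=-Lt$ and $\tau=Lt$, so $y\in U_t$. Thus $U$ is a neighbourhood of $\Sigma$, and $f_t-u$ has the same non-zero sign as $f-u$ outside $U_t$.

By \eqref{eq:grad}, for small $t$ the function $\tau\mapsto f_t(\Phi_\tau x)$ has positive derivative on $[-Lt,Lt]$. So $u$ is a regular value of $f_t$. Moreover, this function takes the value $u$ at exactly one point $\tau_t(x)\in[-Lt,Lt]$. The map $\tau_t$ is continuous, since its graph is compact. In $U$, the sets $\{f\ge u\}$ and $\{f_t\ge u\}$ are $\{\tau\ge0\}$ and $\{\tau\ge\tau_t(x)\}$.

On each segment $\{x\}\times[-2Lt,2Lt]$, take the map that fixes the endpoints, sends $0$ to $\tau_t(x)$, and is affine on both halves. For small $t$ the set $U_{2t}$ lies in the interior of $U$, so these maps extend by the identity to a homeomorphism of $\R^d$. It carries $\{f\ge u\}$ onto $\{f_t\ge u\}$.
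\end{proof}

We can now finish the proof. Let $u>0$ be a regular value of $f_t$. Then $D=\{f_t\ge u\}$ is a compact smooth domain with outer normal $\nu=\nu_{f_t}$. The Jacobian of the Gauss map $\nu:\partial D\to S^{d-1}$ is $\kappa=K_{f_t}/|\nabla f_t|$. By Hopf's theorem \cite[\S6]{Milnor65}, this map has degree $\chi(D)$. By the Chern-Lashof inequality \cite{CL}, $\int_{\partial D}|\kappa|\ge\omega_d\,b(\partial D)/2$. By Alexander duality and the Mayer-Vietoris sequence, $b(\partial D)=2b(D)$. Therefore
\[
\chi(D)=\int_{\partial D}w(\nu)\kappa,\qquad b(D)\le\frac1{\omega_d}\int_{\partial D}|\kappa| .
\]
As $K_{f_t}$ is integrable by (i), Sard's theorem and the co-area formula give (ii) and (iii) for $f_t$.

Let $t\to0$ along a sequence. Then $f_t\to f$ in $W^{d,1}$, so $K_{f_t}\to K_f$ in $L^1$ by Section \ref{sec:cont}. By Lemma \ref{lem:stable}, for almost every $u>0$ the Betti numbers of $\{f_t\ge u\}$ are eventually those of $\{f\ge u\}$. This gives measurability, and Fatou's lemma gives (ii).

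Since $\nu_{f_t}\to\nu_f$ almost everywhere on $\{K_f\ne0\}$, we also have $w(\nu_{f_t})K_{f_t}\to w(\nu_f)K_f$ in $L^1$. By Lemma \ref{lem:image}, $\chi_{f_t}(h)$ converges to the right side of \eqref{eq:main}, uniformly over test functions with $|h|\le1$. So $\chi_{f_t}$ is a Cauchy sequence in $L^1(0,\infty)$. Its limit almost everywhere is $\chi_f$, which proves (iii).

Finally, let $f_i\to f$ in $W^{d,1}$. Formula \eqref{eq:intro-main} and Lemma \ref{lem:image}, with $\kappa_i=K_{f_i}$, show that $\chi_{f_i}\to\chi_f$ in $L^1(0,\infty)$. This completes the proof of Theorem \ref{thm:cont}.

\subsection{Proof of Theorem \ref{thm:SN}}\label{sec:proof-SN}

Assume $|h|\le1$. On $\mathcal X=W^{d,1}(I^*)$, define $G(\varphi)=\omega_d^{-1}\int_Ih(\varphi)K_\varphi$. By \eqref{eq:local}, $|G(\varphi)|\le C\|\varphi\|_{\mathcal X}$. After multiplication by a cut-off, Theorem \ref{thm:cont} and Lemma \ref{lem:image} show that $G$ is continuous. By Theorem \ref{thm:main},
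\[
\chi_{f_n}(h)=\sum_{z\in\mathbb Z^d}G(f_n(z+\cdot)).
\]
For $A\subset\R^d$, let $N_z(A)$ be the sum of $\|g(z+\cdot-y)\|_{\mathcal X}$ over the points $(y,g)\in\Pi$ with $y\in A$. By Campbell's formula, $\E N_z(z'+I)=\Theta(z-z')$ for a function $\Theta$ on $\mathbb Z^d$ with
\[
\sum_z\Theta(z)=3^d\int\|g\|_{W^{d,1}}\,\mu(dg)<\infty .
\]
In particular $\E|K_f(0)|=\E\int_I|K_f|\le C\,\E N_0(\R^d)<\infty$.

The sites $z\notin W_n$ contribute at most $C\sum_{z\notin W_n}\sum_{z'\in W_n}\Theta(z-z')=o(n^d)$ in $L^1$. Now fix $\rho>0$. If $B(z,\rho)\subset W_n$, then $|G(f_n(z+\cdot))-G(f(z+\cdot))|$ is at most
\[
\Omega_z(\rho)=\sup\big\{|G(f(z+\cdot)+v)-G(f(z+\cdot))|:\|v\|_{\mathcal X}\le N_z(B(z,\rho)^c)\big\}.
\]
The law of $\Omega_z(\rho)$ does not depend on $z$. This variable is bounded by $CN_z(\R^d)$, and by continuity of $G$ it tends to $0$ almost surely as $\rho\to\infty$. So $\E\Omega_0(\rho)\to0$. The other $O(\rho n^{d-1})$ sites of $W_n$ contribute terms that are bounded in $L^1$. Letting $n\to\infty$ and then $\rho\to\infty$, we obtain
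\[
n^{-d}\,\E\Big|\chi_{f_n}(h)-\sum_{z\in W_n\cap\mathbb Z^d}G(f(z+\cdot))\Big|\longrightarrow0 .
\]
The process $\Pi$ is ergodic under $\mathbb Z^d$. By the mean ergodic theorem, the last sum divided by $n^d$ converges in $L^1$ to $\E G(f)=\omega_d^{-1}\E[h(f(0))K_f(0)]$. \qed

\end{document}
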